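\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\cores}{\operatorname{cores}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}

\newtheoremstyle{dashed}{}{}{\itshape}{}{\scshape}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{dashed}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

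\title{Four-fold Massey products and quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Massey products, Galois cohomology, quaternion algebras, number fields.}
\subjclass[2020]{12G05, 55S30, 11R52}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillot, Min\'a\v{c}, Topaz and Wittenberg that a non-empty $4$-Massey product in the mod-$2$ Galois cohomology of a number field contains $0$. The obstruction is represented by a quaternion algebra with well-chosen ramification, and is then removed by solving two linear equations in three unknowns. The only arithmetic input is the classical description of the Brauer group of a number field. We also recover the sharper form of their theorem, and the extension to arbitrary fields due to Merkurjev and Scavia.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $G_F = \Gal(\bar F/F)$ for the absolute Galois group of a field $F$. One way to tell such groups apart from general profinite groups is to exhibit embedding problems which they always solve, and Massey products supply a family of candidates. To characters $\chi_1, \ldots, \chi_n \colon G_F \to \F_p$ one attaches a subset $\langle \chi_1, \ldots, \chi_n \rangle$ of $\h^2(G_F, \F_p)$, which contains $0$ exactly when the $\chi_i$ form the superdiagonal of a unipotent representation of $G_F$. The \emph{Massey Vanishing Conjecture} of Min\'a\v{c} and T\^an \cite{MT, MT2} is the assertion that, for $n \ge 3$, this subset is either empty or contains $0$.

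The first evidence came from Hopkins and Wickelgren \cite{hopkins}, who treated $n=3$ and $p=2$ over global fields of characteristic $\ne 2$. The case $n=3$ was then settled in general by Matzri, Efrat--Matzri and Min\'a\v{c}--T\^an; see \cite{EM-triple, MT2}. The step to $n=4$ was taken by Guillot, Min\'a\v{c} and Topaz, with an appendix by Wittenberg \cite{GMT}. Our purpose is to give a simpler proof of their result.

\vskip 5pt
\noindent{\sc Main Theorem --} {\em Over a number field $F$, every non-empty Massey product $\langle \chi_1, \chi_2, \chi_3, \chi_4 \rangle$ of classes $\chi_i \in \h^1(G_F, \F_2)$ contains $0$.}
\vskip 5pt

Here is the argument in outline. Let $a,b,c,d \in F^\times$ correspond to the four characters. A matrix multiplication shows that a point of the Massey product gives elements $B \in F[\sqrt a]$ and $C \in F[\sqrt d]$ whose symbol $(B,C)$ over $F[\sqrt a, \sqrt d]$ comes from $F$, and that it suffices to kill this symbol by rescaling $B$ or $C$ by an element of $F^\times$. Since $F$ is a number field, the symbol comes from a quaternion algebra $Q$ over $F$. We discard the ramification of $Q$ which $F[\sqrt a, \sqrt d]$ does not see, keeping one such place if parity requires it. Up to exchanging $B$ and $C$, there is then a pure quaternion $i_0 + i_1 \sqrt a$ with square $B$, where $i_0, i_1 \in Q$. Any invertible pure quaternion $j \in Q$ orthogonal to $i_0$ and $i_1$ gives $(B, C) = (B, j^2)$, so $j^2$ is the required scalar.

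\[ \star \star \star \]

We know of three earlier proofs. The original one \cite{GMT} constructs a splitting variety, controls its unramified Brauer group, and finds a rational point by the fibration method. Harpaz and Wittenberg \cite{HW} then proved the conjecture over number fields for all $n$ and $p$, using their theorem on the Brauer--Manin obstruction for homogeneous spaces with supersolvable stabilizers. Finally, Merkurjev and Scavia \cite{MS} proved the case $n=4$, $p=2$ over every field. Theirs is the closest to the present work. It rescales both $B$ and $C$: the first scalar is found by computing residues of a Brauer class over a function field in two variables and then specializing, and the second by the theory of Albert forms. (For odd $p$ and general fields, counterexamples with $n=4$ have just been announced \cite{MTT}.)

The proof given here consists of Lemma~\ref{lem-slot}, Proposition~\ref{prop-criterion} and Proposition~\ref{prop-number-fields}. It involves no variety, function field or Albert form, and it does not use the case $n=3$. Nor does it distinguish cases according to the relations among $a,b,c,d$ modulo squares.

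Several ingredients are not new, although we prove them in full. Proposition~\ref{prop-criterion}, the use of Shapiro's lemma to obtain it, and the idea of rescaling $B$ and $C$ come from \cite[\S\S3--4]{GMT}; the exact statement is \cite[Proposition~2.1]{MS}. Lemma~\ref{lem-slot} is a variant of \cite[Proposition~4.4]{MS-deg}, and we prove it by the classical argument for the common slot lemma. For triple products over global fields, a direct treatment by local invariants was given by Efrat and Matzri \cite{EM-Brauer}. What appears to be new is the choice of $Q$ in Proposition~\ref{prop-number-fields}, which makes the first of the two scalars of \cite{MS} unnecessary.

\[ \star \star \star \]

\subsection{Notation}

All fields have characteristic $\ne 2$. If $K = \prod K_i$ is a finite product of fields, we put $\h^n(K) = \prod \h^n(G_{K_i}, \F_2)$. Kummer theory identifies $\h^1(K)$ with $K^\times/K^{\times 2}$ and $\h^2(K)$ with the $2$-torsion of $\Br(K)$. We write $\chi_x$ for the class of $x \in K^\times$, and $(x,y)_K = \chi_x \cup \chi_y$. This is the class of the quaternion algebra with relations $i^2 = x$, $j^2 = y$, $ij=-ji$. If $K$ is an $F$-algebra, the image in $\h^2(K)$ of $u \in \h^2(F)$ is written $u_K$, and such a class is said to {\bf come from $F$}.

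For $x \in K^\times$, both $K_x$ and $K[\sqrt x]$ denote the algebra $K[X]/(X^2-x)$, \emph{even when $x$ is a square}. Its norm to $K$ is written $\Norm$. Given $a, d \in F^\times$, we put
\[ \E = F_a \otimes_F F_d \, . \]

\subsection{Massey Products}

Let $\U_5$ be the group of unipotent upper-triangular $5 \times 5$ matrices over $\F_2$, and let $\bar\U_5$ be its quotient by the center, obtained by forgetting the $(1,5)$ entry. For $a,b,c,d \in F^\times$, we abbreviate $\langle \chi_a, \chi_b, \chi_c, \chi_d \rangle$ to $\langle a,b,c,d \rangle$. This product is {\bf defined} (non-empty) when some continuous homomorphism $G_F \to \bar\U_5$ has superdiagonal $(\chi_a, \chi_b, \chi_c, \chi_d)$. It {\bf vanishes} (contains $0$) when some continuous homomorphism $G_F \to \U_5$ has this superdiagonal. These are the definitions used in \cite{GMT}, and they agree with the classical ones by Dwyer's theorem \cite{dwyer}.

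\subsection{Main Results}

We prove the Main Theorem together with its sharper form, so as to cover both \cite[Theorem~6.1]{GMT} and \cite[Theorem~6.2]{GMT}.

\begin{maintheorem} \label{thm-number-fields}
Suppose that $F$ is a number field and that $a,b,c,d \in F^\times$.
\begin{enumerate}
\item If $\langle a,b,c,d \rangle$ is defined, then it vanishes.
\item When none of $ad$, $ab$, $cd$ lies in $F^{\times 2}$, the product $\langle a,b,c,d \rangle$ is defined if and only if $(a,b)_F = (b,c)_F = (c,d)_F = 0$.
\end{enumerate}
\end{maintheorem}

Part (1) is the Main Theorem. As a complement, which is not used for Theorem~\ref{thm-number-fields}, we show that a dimension count can replace the residues and specializations of \cite{MS} over any field.

\begin{maintheorem}[Merkurjev--Scavia] \label{thm-all-fields}
Part {\rm (1)} of Theorem~\ref{thm-number-fields} holds for every field $F$ of characteristic $\ne 2$.
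\end{maintheorem}

\[ \star \star \star \]

{\em Organization of the paper.} Section~\ref{sec-prelim} lists the classical facts we use and proves the lemma on quaternions. Section~\ref{sec-cup} expresses the problem in terms of the symbol $(B,C)$. The Main Theorem is proved in \S\ref{subsec-main}, the rest of Theorem~\ref{thm-number-fields} in \S\ref{subsec-sharper}, and Theorem~\ref{thm-all-fields} in \S\ref{sec-all-fields}.

\section{Preliminaries} \label{sec-prelim}

\subsection{Symbols and Shapiro's lemma} \label{subsec-symbols}

We use the standard properties of symbols freely (see \cite[Chapters 1, 3, 4]{GS}). One has $(x,-x) = (x,1-x) = 0$ whenever the entries are units. The class $(x,y)_K$ is zero if and only if $y$ is a norm from $K_x$, and the kernel of $\h^2(K) \to \h^2(K_x)$ consists of the classes $(x,y)_K$. The corestriction from $K_x$ to $K$ commutes with base change, kills the classes coming from $K$, and satisfies the projection formula $\cores (z,y)_{K_x} = (\Norm z, y)_K$ for $z \in K_x^\times$ and $y \in K^\times$. By Hilbert~90, an element of $K_x^\times$ whose norm is a square lies in $K^\times K_x^{\times 2}$.

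For a finite \'etale $F$-algebra $K$, let $M_K$ be the $G_F$-module of functions $\Hom_F(K, \bar F) \to \F_2$. Shapiro's lemma \cite[Ch.~I, \S6]{NSW} gives isomorphisms
\begin{equation} \label{eq-shapiro}
\h^n(G_F, M_K) \cong \h^n(K) \, .
\end{equation}
On each factor of $K$, the map restricts to the stabilizer of an embedding and evaluates at that embedding. Under \eqref{eq-shapiro}, multiplication of functions induces the cup-product, and pull-back of functions induces restriction. The sum of values $M_K \to \F_2$ induces corestriction, which in degree $1$ is the norm.

\subsection{Brauer groups of number fields} \label{subsec-cft}

Let $F$ be a number field, with completions $F_v$. We need the following two facts; see \cite[(7.1.4), (8.1.17)]{NSW} and \cite[Ch.~III, Th\'eor\`eme~3.1]{vigneras}.

\begin{enumerate}
\item[(L)] The group $\h^2(F_v)$ is $0$ if $v$ is complex and $\F_2$ otherwise. For a quadratic extension $k'/k$ of local fields of characteristic $0$, the restriction $\h^2(k) \to \h^2(k')$ is zero and the corestriction $\h^2(k') \to \h^2(k)$ is injective.
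\item[(G)] The sequence $0 \to \h^2(F) \to \bigoplus_v \h^2(F_v) \to \F_2$ is exact, the last map being the sum. Every element of $\h^2(F)$ is the class of a quaternion algebra.
\end{enumerate}

Applying (G) to the factors of a finite \'etale $F$-algebra $K$, we see that a class in $\h^2(K)$ is zero as soon as it is zero in every $\h^2(K \otimes F_v)$.

\subsection{A lemma on quaternions}

Here $F$ is again arbitrary.

\begin{lem} \label{lem-slot}
Let $Q$ be a quaternion algebra over $F$, let $a \in F^\times$, and let $B \in F_a^\times$. If $F_a[\sqrt B]$ splits $Q$, then $[Q]_{F_a} = (B, \gamma)_{F_a}$ for some $\gamma \in F^\times$.
\end{lem}

\begin{proof}
If $Q$ is split, take $\gamma = 1$. Suppose that $Q$ is a division algebra. The algebra $Q \otimes F_a$ contains a pure quaternion $i$ with $i^2 = B$. Indeed, a factor of it which is a matrix algebra contains $\left(\begin{smallmatrix} 0 & B \\ 1 & 0 \end{smallmatrix}\right)$, and a factor which is a division algebra contains each of its quadratic splitting fields \cite[Ch.~III, Theorem~4.1]{lam}.

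Write $i = i_0 + i_1 \sqrt a$ with $i_0, i_1$ pure quaternions of $Q$. The pure quaternions of $Q$ form a $3$-dimensional space, on which $xy+yx$ is an $F$-valued bilinear form. Hence some non-zero pure quaternion $j \in Q$ anticommutes with both $i_0$ and $i_1$. Put $\gamma = j^2 \in F^\times$. The relations $i^2 = B$, $j^2 = \gamma$, $ij = -ji$ show that $Q \otimes F_a$ has class $(B,\gamma)_{F_a}$.
\end{proof}

\section{The obstruction as a cup-product} \label{sec-cup}

Let $a,b,c,d \in F^\times$. We call $B \in F_a^\times$ and $C \in F_d^\times$ {\bf admissible} if $\Norm B \in b F^{\times 2}$ and $\Norm C \in c F^{\times 2}$. In that case $\beta B$ and $\gamma C$ are also admissible, for all $\beta, \gamma \in F^\times$.

\begin{prop} \label{prop-criterion}
The product $\langle a,b,c,d \rangle$ vanishes if and only if $(B,C)_\E = 0$ for some admissible $B, C$. It is defined if and only if $(B,C)_\E$ comes from $F$ for some admissible $B, C$.
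\end{prop}

\begin{proof}
Put $P = \left(\begin{smallmatrix} 1 & \chi_a \\ 0 & 1 \end{smallmatrix}\right)$ and $R = \left(\begin{smallmatrix} 1 & \chi_d \\ 0 & 1 \end{smallmatrix}\right)$. Let $V$ be the space of columns of length $2$ over $\F_2$, with action $g \cdot x = P(g) x$, and let $W$ be the space of rows, with action $g \cdot y = y R(g)^{-1}$. Multiplying columns by rows identifies $V \otimes W$ with the space $S$ of $2 \times 2$ matrices, with action $g \cdot m = P(g) m R(g)^{-1}$.

The group $G_F$ permutes the basis $\binom01, \binom11$ of $V$ through $\chi_a$, and the basis $(1\ 0), (1\ 1)$ of $W$ through $\chi_d$. Therefore
\[ V \cong M_{F_a} \, , \qquad W \cong M_{F_d} \, , \qquad S \cong M_\E \, . \]
The sum of values is the second coordinate on $V$ and the first coordinate on $W$. The constant function $1 \in M_\E$ is the sum of the four basis vectors of $S$, namely $\epsilon = \left(\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\right)$. Now apply \eqref{eq-shapiro}. Classes of $1$-cocycles $p \colon G_F \to V$ and $q \colon G_F \to W$ correspond to elements $B \in F_a^\times$ and $C \in F_d^\times$ modulo squares, and:
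\begin{itemize}
\item the second coordinate of $p$ is $\chi_{\Norm B}$, and the first coordinate of $q$ is $\chi_{\Norm C}$;
\item the class of $p \cup q$ in $\h^2(G_F, S) \cong \h^2(\E)$ is $(B,C)_\E$;
\item a class in $\h^2(G_F,S)$ comes from $F$ exactly when it is represented by a cocycle with values in $\F_2 \epsilon$.
\end{itemize}

A continuous map $\phi \colon G_F \to \U_5$ whose superdiagonal begins with $\chi_a$ and ends with $\chi_d$ can be written uniquely, in blocks of sizes $2,1,2$, as
\[ \phi = \begin{pmatrix} P & p & mR \\ 0 & 1 & qR \\ 0 & 0 & R \end{pmatrix} , \]
where $p$, $q$, $m$ are $1$-cochains with values in $V$, $W$, $S$. The two middle entries of its superdiagonal are the second coordinate of $p$ and the first coordinate of $q$. Multiplying out, we find that $\phi$ is a homomorphism if and only if $p$ and $q$ are cocycles and
\[ m(gh) = m(g) + g \cdot m(h) + p(g) \, \big(g \cdot q(h)\big) \, , \]
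that is, $p \cup q + \partial m = 0$. Since $\epsilon R = \epsilon$, the induced map to $\bar\U_5$ is a homomorphism if and only if $p$ and $q$ are cocycles and $p \cup q + \partial m$ has values in $\F_2 \epsilon$. Every continuous map to $\bar\U_5$ lifts to a continuous map to $\U_5$, so both assertions follow.
\end{proof}

\section{Vanishing over number fields} \label{sec-number-fields}

In this section $F$ is a number field.

\subsection{Proof of the Main Theorem} \label{subsec-main}

\begin{prop} \label{prop-number-fields}
Let $B \in F_a^\times$ and $C \in F_d^\times$ be such that $(B,C)_\E$ comes from $F$. Then there is $\gamma \in F^\times$ such that $(B, \gamma C)_\E = 0$ or $(\gamma B, C)_\E = 0$.
\end{prop}

\begin{proof}
Write $(B,C)_\E = u_\E$ with $u \in \h^2(F)$. Let $T$ be the finite set of places $v$ such that $u_{F_v} \ne 0$ and both $a$ and $d$ are squares in $F_v$. If $|T|$ is even, put $T' = T$. If $|T|$ is odd, then by (G) there is a place $v_0 \notin T$ with $u_{F_{v_0}} \ne 0$, and we put $T' = T \cup \{v_0\}$. One of $a$, $d$ is then a non-square in $F_{v_0}$. As the statement is symmetric, we may assume that $a$ is.

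By (G), there is a quaternion algebra $Q$ over $F$ ramified exactly at the places of $T'$. The classes $[Q]$ and $u$ agree at each place where $a$ and $d$ are both squares. At any other place $v$, every factor of $\E \otimes F_v$ contains a quadratic extension of $F_v$, which kills both classes by (L). Hence
\begin{equation} \label{eq-Q}
[Q]_\E = u_\E = (B,C)_\E \, .
\end{equation}

We claim that $K = F_a[\sqrt B]$ splits $Q$. It is enough to check that $K \otimes F_v$ splits $Q$ for each $v \in T'$. By \eqref{eq-Q}, the algebra $K \otimes F_d = \E[\sqrt B]$ splits $Q$. This settles the places $v \in T$, for which there is an $F$-algebra homomorphism $F_d \to F_v$. At $v_0$, the quadratic field extension $F_a \otimes F_{v_0}$ of $F_{v_0}$ already splits $Q$, by (L). The claim is proved.

Lemma~\ref{lem-slot} now gives $\gamma \in F^\times$ with $[Q]_{F_a} = (B,\gamma)_{F_a}$. Comparing with \eqref{eq-Q}, we obtain $(B, \gamma C)_\E = 0$.
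\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Kummer theory, the product has the form $\langle a,b,c,d \rangle$. If it is defined, Proposition~\ref{prop-criterion} provides admissible $B, C$ such that $(B,C)_\E$ comes from $F$. Rescaling one of them as in Proposition~\ref{prop-number-fields}, we obtain admissible elements with trivial symbol. By Proposition~\ref{prop-criterion} again, the product vanishes.
\end{proof}

\subsection{The sharper form} \label{subsec-sharper}

For part (2) of Theorem~\ref{thm-number-fields}, we need to know when a rescaled symbol comes from the base field. Locally, this is governed by two Hilbert symbols.

\begin{lem} \label{lem-local}
Let $k = F_v$. Let $B \in k_a^\times$ and $C \in k_d^\times$ have norms $b$ and $c$, with $(b,c)_k = 0$. Let $\beta, \gamma \in k^\times$, and assume that $\xi = (\beta, c)_k$ and $\eta = (b, \gamma)_k$ satisfy the following conditions.
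\begin{enumerate}
\item[(i)] If $a$ is a square in $k$, then $\xi = (B_1, c)_k$, where $B_1, B_2$ are the components of $B$ in $k_a \cong k \times k$.
\item[(ii)] If $d$ is a square in $k$, then $\eta = (b, C_1)_k$, where $C_1, C_2$ are the components of $C$ in $k_d \cong k \times k$.
\item[(iii)] If $ad$ is a square in $k$ but $a$ is not, then $\xi + \eta = \cores (B,C)_{k'}$, where $k_a$ and $k_d$ have been identified with one field $k'$.
\end{enumerate}
Then the class $w = (\beta B, \gamma C) \in \h^2(k_a \otimes k_d)$ comes from $k$.
\end{lem}

Since $B_1 B_2 = b$ and $(b,c)_k = 0$, we have $(B_1,c)_k = (B_2,c)_k$. Thus (i) does not depend on the numbering of the components, and neither does (ii).

\begin{proof}
The corestriction of $w$ to $k_a$ is $(\beta B, c)_{k_a}$. If $a$ is a square, this is zero by (i). Otherwise it is zero by (L), since its corestriction to $k$ is $(b,c)_k = 0$. In the same way, the corestriction of $w$ to $k_d$ is zero.

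If $a$ and $d$ are both squares, these two facts say that the four components $(\beta B_i, \gamma C_j)_k$ of $w$ are equal, so $w$ comes from $k$.

If $ad$ is not a square, we may assume by symmetry that $d$ is not a square. Then $d$ is a non-square in each factor of $k_a$. By (L), corestriction to $k_a$ is injective, and $w = 0$.

There remains the situation of (iii), where $k_a \otimes k_d \cong k' \times k'$. The two components of $w$ have sum zero, and one of them is $(\beta B, \gamma C)_{k'}$. Its corestriction to $k$ is $\cores (B,C)_{k'} + \xi + \eta = 0$, so $w = 0$ by (L).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-number-fields}\,{\rm (2)}]
If the product is defined, the entries $(1,3)$, $(2,4)$, $(3,5)$ of a homomorphism to $\bar\U_5$ have coboundaries $\chi_a \cup \chi_b$, $\chi_b \cup \chi_c$, $\chi_c \cup \chi_d$, so the three symbols are zero. Conversely, suppose that they are zero, and pick $B \in F_a^\times$ and $C \in F_d^\times$ with norms $b$ and $c$.

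\medskip
{\em Local choices.} For each place $v$, choose $\xi_v, \eta_v \in \h^2(F_v)$ satisfying (i), (ii), (iii) and
\begin{enumerate}
\item[(iv)] $\xi_v = 0$ if $c$ is a square in $F_v$, and $\eta_v = 0$ if $b$ is a square in $F_v$.
\end{enumerate}
The conditions could only conflict in the situation of (iii), with $b$ and $c$ both squares in $k = F_v$. But then $B$ and $C$ lie in $k^\times k'^{\times 2}$ by Hilbert~90, so $(B,C)_{k'}$ comes from $k$ and its corestriction is zero. The right-hand sides in (i)--(iii) vanish for almost all $v$, since the symbol of two units is trivial in odd residue characteristic. We may therefore take almost all $\xi_v$ and $\eta_v$ to be zero.

\medskip
{\em Reciprocity.} We now arrange that $\sum_v \xi_v = 0$. This is automatic if $c \in F^{\times 2}$, by (iv), and also if $a \in F^{\times 2}$, by (i) and (G). Otherwise, as $ad$ and $cd$ are non-squares, neither $a$ nor $c$ is a square in the field $F(\sqrt d) \subset \bar F$. A group is not the union of two proper subgroups, so some element of $G_F$ fixes $\sqrt d$ and moves both $\sqrt a$ and $\sqrt c$. By Chebotarev's theorem, there is a finite place $v$ at which $d$ is a square while $a$ and $c$ are not. None of (i)--(iv) constrains $\xi_v$ at this place, and we adjust it to make the sum zero. Symmetrically, since $ad$ and $ab$ are non-squares, we can arrange that $\sum_v \eta_v = 0$ without changing any $\xi_v$.

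By (G), the $\xi_v$ are the local components of a class in $\h^2(F)$. By (iv) and (L), this class is killed by $F_c$, so it equals $(\beta, c)_F$ for some $\beta \in F^\times$. Likewise the $\eta_v$ are the local components of $(b,\gamma)_F$ for some $\gamma \in F^\times$.

\medskip
{\em Conclusion.} Put $w = (\beta B, \gamma C)_\E$. By Lemma~\ref{lem-local}, the image of $w$ in $\h^2(\E \otimes F_v)$ comes from some $u_v \in \h^2(F_v)$, and we may take almost all $u_v$ to be zero. Choose a place $v$ at which $ad$ is not a square. There the map $\F_2 = \h^2(F_v) \to \h^2(\E \otimes F_v)$ is zero by (L), so we may alter $u_v$ to make the sum over all places zero. By (G), the $u_v$ are then the components of a class $u \in \h^2(F)$, and $w = u_\E$. Proposition~\ref{prop-criterion} shows that $\langle a,b,c,d \rangle$ is defined.
\end{proof}

The hypothesis on $ad$, $ab$, $cd$ cannot simply be dropped: see \cite[Example~A.15]{GMT}.

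\section{Arbitrary fields} \label{sec-all-fields}

Over a general field we rescale both $B$ and $C$. The plan is that of \cite{MS}: multiply $B$ by a norm $\beta$ from $F_c$, so that $C$ can be replaced by an element $y \in F_a$ with $\cores (\beta B, y)_{F_a} = 0$. We obtain $\beta$ and $y$ from a linear relation and the Steinberg identity, a device used for some special products in \cite[\S4]{GMT}.

In place of (L) and (G) we use Albert's descent theorem \cite[(2.22) and (3.1)]{KMRT}: if $K/F$ is a quadratic field extension, a quaternion algebra over $K$ whose class has trivial corestriction is of the form $Q \otimes_F K$, with $Q$ a quaternion algebra over $F$.

By Proposition~\ref{prop-criterion}, the next statement implies Theorem~\ref{thm-all-fields}.

\begin{prop}
Let $F$ be any field of characteristic $\ne 2$. If $B \in F_a^\times$ and $C \in F_d^\times$ satisfy $(B,C)_\E = u_\E$ with $u \in \h^2(F)$, then $(\beta B, \gamma C)_\E = 0$ for some $\beta, \gamma \in F^\times$.
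\end{prop}

\begin{proof}
Write $C = r + s \sqrt d$ and $c = \Norm C = r^2 - ds^2$. If $c$ is a square, then some $\gamma C$ is a square, by Hilbert~90. If $a$ is a square, the components of $B$ satisfy $(B_1, C)_{F_d} = u_{F_d} = (B_2, C)_{F_d}$, and we take $\beta = B_1$, $\gamma = 1$. We may thus assume that $K = F_a$ and $F_c$ are fields. In particular $s \ne 0$.

Put $L = K \otimes F_c$ and $D = 2(r + \sqrt c) \in F_c^\times$, and consider the homomorphism
\[ \theta \colon L^\times \longrightarrow \h^2(K) \, , \qquad \theta(z) = \cores_{L/K} (z, D)_L \, . \]
We have $\Norm D = 4ds^2$, and $CD = (C + \sqrt c)^2$ in $F_c \otimes F_d$. The projection formula and base change therefore give
\begin{equation} \label{eq-theta}
\theta(h) = (h,d)_K \quad (h \in K^\times) \, , \qquad \theta(z)_\E = (\Norm_{L/K} z, C)_\E \quad (z \in L^\times) \, .
\end{equation}

Since $(B,c)_K = \cores_{\E/K}(u_\E) = 0$, we can write $B = \Norm_{L/K} z$ with $z \in L^\times$. By \eqref{eq-theta}, the class $u_K + \theta(z)$ is killed by $\E = K_d$, so it equals $(h,d)_K = \theta(h)$ for some $h \in K^\times$. Replacing $z$ by $hz$ and $B$ by $h^2 B$, we may assume that $\theta(z) = u_K$.

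The space $F_c \times K \times F$ has dimension $5$ over $F$, and $L$ has dimension $4$. Hence there is a non-zero triple $(\nu, y, t) \in F_c \times K \times F$ with
\[ \nu z + y D = t \, , \]
and we scale it so that $t \in \{0,1\}$. As $1, D$ is a $K$-basis of $L$, we have $\nu \ne 0$. Put $\beta = \Norm \nu \in F^\times$, so that $\Norm_{L/K}(\nu z) = \beta B$. If $y = 0$, then $\beta B = t^2$ and we are done. Otherwise $\nu z$ and $yD$ are units with sum $0$ or $1$, whence $(\nu z, yD)_L = 0$. Taking the corestriction to $K$, we get
\[ (\beta B, y)_K = \theta(\nu z) = \big( \cores_{F_c/F}(\nu, D)_{F_c} + u \big)_K \, . \]
This class comes from $F$, so its corestriction to $F$ is zero. By Albert's theorem it is $[Q]_K$ for a quaternion algebra $Q$ over $F$, and $K[\sqrt{\beta B}]$ splits $Q$. Lemma~\ref{lem-slot} gives $\gamma \in F^\times$ with $\theta(\nu z) = (\beta B, \gamma)_K$. Restricting to $\E$ and using \eqref{eq-theta}, we conclude that $(\beta B, C)_\E = (\beta B, \gamma)_\E$.
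\end{proof}

\begin{thebibliography}{99}

\bibitem{dwyer}
W.~G. Dwyer.
\newblock Homology, {M}assey products and maps between groups.
\newblock {\em J. Pure Appl. Algebra}, 6(2):177--190, 1975.

\bibitem{EM-Brauer}
I.~Efrat and E.~Matzri.
\newblock Vanishing of {M}assey products and {B}rauer groups.
\newblock {\em Canad. Math. Bull.}, 58(4):730--740, 2015.

\bibitem{EM-triple}
I.~Efrat and E.~Matzri.
\newblock Triple {M}assey products and absolute {G}alois groups.
\newblock {\em J. Eur. Math. Soc.}, 19(12):3629--3640, 2017.

\bibitem{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and {G}alois cohomology}.
\newblock Cambridge University Press, second edition, 2017.

\bibitem{GMT}
P.~Guillot, J.~Min\'a\v{c}, and A.~Topaz, with an appendix by O.~Wittenberg.
\newblock Four-fold {M}assey products in {G}alois cohomology.
\newblock {\em Compos. Math.}, 154(9):1921--1959, 2018. arXiv:1610.05748.

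\bibitem{HW}
Y.~Harpaz and O.~Wittenberg.
\newblock The {M}assey vanishing conjecture for number fields.
\newblock {\em Duke Math. J.}, 172(1):1--41, 2023. arXiv:1904.06512.

\bibitem{hopkins}
M.~J. Hopkins and K.~G. Wickelgren.
\newblock Splitting varieties for triple {M}assey products.
\newblock {\em J. Pure Appl. Algebra}, 219(5):1304--1319, 2015.

\bibitem{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol.
\newblock {\em The book of involutions}, volume~44 of {\em Colloquium Publications}.
\newblock American Mathematical Society, 1998.

\bibitem{lam}
T.~Y. Lam.
\newblock {\em Introduction to quadratic forms over fields}, volume~67 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, 2005.

\bibitem{MS-deg}
A.~Merkurjev and F.~Scavia.
\newblock Degenerate fourfold {M}assey products over arbitrary fields.
\newblock {\em J. Eur. Math. Soc.}, 28(8):3499--3537, 2026. arXiv:2208.13011.

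\bibitem{MS}
A.~Merkurjev and F.~Scavia.
\newblock The {M}assey {V}anishing {C}onjecture for fourfold {M}assey products modulo~$2$.
\newblock arXiv:2301.09290, 2023. (Numbered references are to this version.)

\bibitem{MT2}
J.~Min\'a\v{c} and N.~D. T\^an.
\newblock Triple {M}assey products vanish over all fields.
\newblock {\em J. London Math. Soc.}, 94(3):909--932, 2016.

\bibitem{MT}
J.~Min\'a\v{c} and N.~D. T\^an.
\newblock Triple {M}assey products and {G}alois theory.
\newblock {\em J. Eur. Math. Soc.}, 19(1):255--284, 2017.

\bibitem{MTT}
J.~Min\'a\v{c}, N.~D. T\^an, and N.~X. Tho.
\newblock Counterexamples to the {M}assey {V}anishing {C}onjecture for odd primes.
\newblock Preprint, December 2026. arXiv:2612.45703.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}, volume 323 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, second edition, 2008.

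\bibitem{vigneras}
M.-F. Vign\'eras.
\newblock {\em Arithm\'etique des alg\`ebres de quaternions}, volume 800 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, 1980.

\end{thebibliography}

\end{document}
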